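# The order of Lovász's bound for resilient hypergraphs, and three conjectures of Frankl and Wang

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m(k,s)$ be the maximum size of a $k$-graph with matching number $s$ whose matching number survives the deletion of any $k-1$ vertices. Lovász proved in 1975 that $m(k,s)\le (ks)^k$. Frankl and Wang conjectured that for large $s$ the true value is $\binom{ks+k-1}{k}$, which is smaller by a factor of about $k!$. We prove that $m(k,s)\ge (cks)^k$ for an absolute constant $c>0$ and all $k,s$. Thus $m(k,s)^{1/k}=\Theta(ks)$, and the conjecture fails for every large $k$. We also prove that for large $s$ the conjectured bound holds when $k=3$, and for every $k$ when the covering number is $ks$.

## 1. Introduction

Write $\nu(\mathcal F)$ and $\tau(\mathcal F)$ for the matching and covering numbers of a $k$-graph $\mathcal F$, where $k\ge2$. Call $\mathcal F$ *resilient* if every set of at most $k-1$ vertices is avoided by some maximum matching. (This is "$(k-1)$-resilient" in [FW].) Let $m(k,s)$ be the maximum size of a resilient $k$-graph with matching number $s$. The number of vertices is unrestricted.

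The complete $k$-graph on $ks+k-1$ vertices is resilient, and Lovász [L] proved the upper bound in
$$\binom{ks+k-1}{k}\le m(k,s)\le (ks)^k .$$
Frankl and Wang [FW] made three conjectures.

* **Conjecture A.** For fixed $k\ge4$ and large $s$, $m(k,s)=\binom{ks+k-1}{k}$.
* **Conjecture B.** For every $s$, $m(3,s)=\binom{3s+2}{3}$.
* **Conjecture C.** For fixed $k$ and large $s$, a $k$-graph with $\nu=s$ and $\tau=ks$ has at most $\binom{ks+k-1}{k}$ edges.

**Previous results.** Conjecture B was known for $s=1$ [EL, L] and $s=2$ [FW]. For $s\ge 21$ the best bound was $m(3,s)\le\frac{73}{6}s^3$ [FW], against the conjectured $(\frac92+o(1))s^3$. For general $k$ and large $s$, we know of no improvement on either of the displayed bounds.

For $s=1$, Erdős and Lovász [EL] proved $k!\le m(k,1)\le k^k$. The upper bound of Zakharov [Z] and the construction of Frankl, Wang, Yang and Zhang [FWYZ] now give $m(k,1)=k^k\exp(-k^{1/2+o(1)})$. The Erdős Matching Conjecture, proved for large $s$ by Chi, Sun and Wang [CSW], gives the conjectured bound only for hypergraphs with fewer than $(k+1)s$ vertices.

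**New results.** Our main theorem determines $m(k,s)^{1/k}$ up to an absolute constant factor, uniformly in both parameters.

**Theorem 1.** *For all $k\ge2$ and $s\ge1$,*
$$m(k,s)\ge (2^{-24}ks)^k.$$
*If $k\ge 2^{24}$, then $m(k,s)\ge(2^{-20}ks)^k>\binom{ks+k-1}{k}$ for every $s\geq 1$.*

So Conjecture A fails by a factor $k^{(1-o(1))k}$, however large $s$ is. In contrast, Conjecture B holds for large $s$, and Conjecture C holds in full.

**Theorem 2.** *For all sufficiently large $s$, $m(3,s)=\binom{3s+2}{3}$. The complete $3$-graph on $3s+2$ vertices is the only extremal family.*

**Theorem 3.** *For every $k$ and all $s\ge s_0(k)$, a $k$-graph with $\nu=s$ and $\tau=ks$ has at most $\binom{ks+k-1}{k}$ edges. The complete $k$-graph on $ks+k-1$ vertices is the only extremal family.*

Finally, for large $s$ we improve Lovász's bound by an exponential factor. By [FWYZ], no such improvement is possible for $s=1$.

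**Theorem 4.** *For every $k$ and all $s\ge s_0(k)$, $m(k,s)\le\big(\tfrac{\sqrt3}{2}ks\big)^k$.*

Sections 2–4 prove Theorem 1. The idea is to build a resilient hypergraph whose maximum matchings come in many *modes*. Each mode covers its own large vertex set, and mixing modes is penalised. The same matching edges can then guard many large sets, and we can add all transversals of these sets without increasing the matching number. Sections 5–7 prove the upper bounds and are independent of the construction.

## 2. Gluing and gadgets

**Lemma 2.1.** *Let $\mathcal F_1,\mathcal F_2$ be resilient $k$-graphs on vertex sets $V_1,V_2$ with $|V_1\cap V_2|\le k-1$. Then $\mathcal F_1\cup\mathcal F_2$ is resilient and has matching number $\nu(\mathcal F_1)+\nu(\mathcal F_2)$.*

*Proof.* The matching number is clearly at most this sum. Let $|T|\le k-1$, $S=V_1\cap V_2$ and $T_i=T\cap V_i$. Then
$$|T_1|+|T_2|+|S\setminus T|\le |T|+|S|\le2(k-1).$$
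So there is a partition $S\setminus T=S_1\cup S_2$ with $|T_i\cup S_i|\le k-1$ for $i=1,2$. Take a maximum matching of $\mathcal F_i$ avoiding $T_i\cup S_i$. The two matchings are vertex-disjoint and avoid $T$. ∎

The following is a threshold version of the Erdős–Lovász construction [EL]. A similar completion by a last class of edges appears in [FWYZ].

Fix positive integers $\beta,P$ with $y:=k-\beta P>0$. The vertex set of a *gadget* is the disjoint union of $P$ *blocks*, numbered $1,\dots,P$, and a set $Y$ of size $2y-1$. Each block is partitioned into *cells* of size at least $\beta$, at least one of which has size at least $2\beta-1$. The *demand* of a cell $C$ is $|C|-\beta+1$. We require the demands in block $p$ to sum to $k-(p-1)\beta$.

The gadget has the following edges, all of size $k$.

* An edge of *mode* $p$ takes from every cell of block $p$ as many vertices as its demand. For each $q<p$, it also takes $\beta$ vertices from one cell of block $q$.
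* An *escape edge* takes $\beta$ vertices from one cell of each block, and $y$ vertices from $Y$.

**Lemma 2.2.** *A gadget is intersecting, and every set $T$ of at most $k-1$ vertices is avoided by one of its edges.*

*Proof.* An edge of mode $p$ meets every $\beta$-subset of every cell of block $p$. Hence it meets all edges of higher mode and all escape edges. Two edges of mode $p$ meet in a cell of size at least $2\beta-1$. Two escape edges meet in $Y$.

Let $p$ be the first block in which every cell has at most $\beta-1$ vertices of $T$, and put $p=P+1$ if there is none. Each earlier block has at least $\beta$ vertices of $T$. So for $q<p$, block $q$ has at most $k-1-(q-1)\beta$ vertices of $T$, fewer than its total demand. Some cell of block $q$ therefore has at least $\beta$ vertices outside $T$.

If $p\le P$, this gives an edge of mode $p$ avoiding $T$. Otherwise $|T\cap Y|\le y-1$, and we get an escape edge avoiding $T$. ∎

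## 3. Modules

**Proposition 3.1.** *Let $P,h,n$ be positive integers with $256hP\le k$ and $n\ge16h$. There is a resilient $k$-graph $\mathcal G$ with $\nu(\mathcal G)\le4n$, having pairwise disjoint vertex sets $S,B_1,\dots,B_P$ with $|S|=k-1$ and $|B_p|\ge nk/5$, such that the following holds.*

$(*)$ *If a maximum matching of $\mathcal G$ leaves at least $x$ vertices of every $B_p$ uncovered, then it covers at least $P\min(x,h)$ vertices of $S$.*

We call $\mathcal G$ a *module* with parameters $(P,h,n)$. The rest of this section proves the proposition.

### Construction

Put $\beta=16h$, $b=\lfloor k/4\rfloor$ and $y=k-\beta P$. Then $\beta P\le k/16$ and $b\ge4\beta$.

Let $\Gamma$ be the tree formed by a path $g_1\dots g_n$ and leaves $f_1,\dots,f_{\beta-1}$, with $f_i$ attached to $g_i$. We call the nodes $f_i$ *fuses*. The tree has maximum degree at most $3$ and has $r=n+\beta-1\le2n$ nodes.

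Place a gadget at each node. Its blocks consist of three kinds of cells.

1. **Ties.** For each edge $gg'$ of $\Gamma$ and each ordered pair $p\ne p'$, take a new set of size $2\beta-1$. It is a cell both of block $p$ of $g$ and of block $p'$ of $g'$. Its demand is $\beta$.

2. **Stock cells.** Block $p$ of $g$ has one stock cell $Q(g,p)$. For a path node it has size $b+\beta-1$ and demand $b$. The cells $Q(g_i,p)$ and $Q(g_{i+1},p)$ share exactly $\beta-1$ vertices. For a fuse, $Q(f_i,p)$ is a $\beta$-subset of $Q(g_i,p)$ and has demand $1$. All these overlaps are pairwise disjoint.

3. **Padding cells.** Each block has one further cell, made of new vertices, that brings its total demand to the required value. Its demand is at least $k-4\beta P-b\ge k/2$.

Give node $g$ the *price* $c_g=hP$ if it is a path node, and $c_g=P$ if it is a fuse. Split its set $Y_g$ into a *free part* of size $y-c_g$ and a *paid part* of size $y+c_g-1\le k-1$. There are no overlaps other than those described. In particular, gadgets at non-adjacent nodes are vertex-disjoint.

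Let $A$ be a set of size $kr+k-1$ consisting of all the paid parts, a new $(k-1)$-set $S$, and further new vertices. Let $\mathcal G$ be the union of the $r$ gadgets and $\binom Ak$. Put
$$B_p=\bigcup_{i=1}^nQ(g_i,p),\qquad\text{so that}\qquad |B_p|=nb+\beta-1\ge nk/5 .$$

A matching has at most one edge in each gadget and at most $r$ edges inside $A$. Thus $\nu(\mathcal G)\le2r\le4n$.

### Resilience

Fix a set of at most $k-1$ vertices, and call them *holes*. Let $N$ be the number of holes lying in cells, and $N'$ the number lying in free parts.

We will choose pairwise disjoint edges without holes, one from each gadget, that together use at most $N+N'$ vertices of $A$. Since $A$ has at most $k-1-N-N'$ holes, at least $kr$ vertices of $A$ then remain available. This gives a matching of size $2r$ avoiding the holes, and proves both $\nu(\mathcal G)=2r$ and resilience.

**Claim.** *Let $\Gamma'$ be a subtree of $\Gamma$ that has $\varphi$ fuses and whose cells contain $u$ holes. Suppose that*
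$$u<\beta P/2\qquad\text{and}\qquad \varphi+\lfloor u/P\rfloor\le\beta-1 .$$
*Then we can choose pairwise disjoint edges, one from each gadget of $\Gamma'$, avoiding the holes and $A$.*

*Proof.* Consider the $p$-th blocks of the gadgets of $\Gamma'$. Define the *load* of $p$ as the number of holes in the union of their stock cells, plus half the number of holes in their ties. A stock vertex belongs to one index $p$, and a tie to at most two. So the loads sum to at most $u$.

Fix $p$ with load at most $u/P<\beta/2$. We use mode $p$ in every gadget of $\Gamma'$.

For each block $q<p$, take $\beta$ non-holes from its padding cell. This is possible because $u<k/2$. The ties in the $p$-th blocks are pairwise disjoint and each has fewer than $\beta$ holes, so their demands can be met.

It remains to meet the demands of the cells $Q(g,p)$ by disjoint sets of non-holes. Each cell exceeds its demand by $\beta-1$. Adjacent cells overlap in $\beta-1$ vertices, or in $\beta$ vertices if one belongs to a fuse. So for every nonempty connected set $U$ of nodes of $\Gamma'$,
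$$\Big|\bigcup_{g\in U}Q(g,p)\Big|\ \ge\ \sum_{g\in U}\operatorname{demand}(Q(g,p))+\beta-1-\varphi .$$
This union has at most $\lfloor u/P\rfloor\le\beta-1-\varphi$ holes. Hall's condition therefore holds for connected $U$. It follows for arbitrary $U$ by summing over components, whose unions are disjoint. Hall's theorem completes the proof. ∎

The *private part* of a node $g$ is the union of $Y_g$ and its padding cells. It meets no other gadget. Let $g^*$ be a node with the most holes in its private part.

Every node $g\ne g^*$ has fewer than $k/2$ holes in its private part. It therefore has an escape edge without holes inside its private part. Choose this edge to use as many vertices of the free part as possible. It then uses at most
$$c_g+(\text{number of holes in the free part of }g)\tag{1}$$
vertices of $A$. When we choose this edge, we say that $g$ *retires*.

*Case 1: $N<\beta P/2$.* Put $t=\lfloor N/P\rfloor\le\beta-2$, and retire $t$ fuses other than $g^*$. The remaining tree has $\beta-1-t$ fuses, so the Claim applies to it. In total we use at most $tP+N'\le N+N'$ vertices of $A$.

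*Case 2: $N\ge\beta P/2$.* Give each node a weight equal to the number of holes in its cells, plus $P$ if it is a fuse. The total weight is at most $2N+\beta P$.

Root $\Gamma$. Repeatedly select a lowest node whose remaining subtree has weight at least $\beta P/2$, and discard that subtree. At most $4N/(\beta P)+2$ nodes are selected. Let $X$ consist of the selected nodes, $g^*$, and the neighbours of $g^*$. Then
$$|X|\le\frac{4N}{\beta P}+6\le\frac{16N}{\beta P}=\frac N{hP}.$$

Each component of $\Gamma-X$ has weight less than $\beta P/2$, so the Claim applies to it. Retire all nodes of $X\setminus\{g^*\}$. For $g^*$, take an edge without holes from Lemma 2.2. If it is an escape edge, choose its part in $Y_{g^*}$ so that the bound (1) holds.

The chosen edges are pairwise disjoint, because non-adjacent gadgets are disjoint and retired nodes use only their private parts. They use at most $hP|X|+N'\le N+N'$ vertices of $A$. This proves resilience.

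### Property $(*)$

A maximum matching consists of one edge from each gadget and $r$ edges inside $A$. Suppose its gadget edges use $w$ vertices of $A$. Then only $k-1-w$ vertices of $A$ are uncovered, so at least $w$ vertices of $S$ are covered.

An escape edge of $g$ uses at least $c_g$ vertices of $A$. So if a path node uses an escape edge, then $w\ge hP$ and we are done.

Otherwise, let $t$ be the number of fuses using escape edges, so that $w\ge tP$. The other nodes form a subtree. At adjacent nodes, edges of different modes intersect in a tie. Hence all these nodes use the same mode $p$. They cover $nb+\beta-1-t=|B_p|-t$ vertices of $B_p$. Thus $x\le t$ and $w\ge xP$. This proves Proposition 3.1. ∎

## 4. Proof of Theorem 1

We use the following observation: adding edges to a resilient $k$-graph without increasing its matching number preserves resilience.

### The main case: $k\ge2^{24}$ and $s\ge k^2$

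Define $L$ by $2^L\le k^{1/3}<2^{L+1}$. For each *level* $\ell=1,\dots,L$, take $2^{\ell+8}$ modules with parameters
$$P=\lfloor k/2^{2\ell+8}\rfloor,\qquad h=2^{\ell+1},\qquad n=\lfloor s/2^{2\ell+11}\rfloor .$$
These satisfy the hypotheses of Proposition 3.1. Denote the modules by $\mathcal G_i$ and their parameters by $P_i,h_i,n_i$.

At level $\ell$, the $P_i$ sum to at most $k2^{-\ell}$, and the matching numbers sum to at most $s2^{-\ell-1}$. Put
$$j=k-\sum_iP_i,\qquad q=s-\sum_i\nu(\mathcal G_i).$$
Then $q\ge s/2$ and $0<j\le k2^{-L}+2^{L+9}\le4k^{2/3}$.

We first show that if $I$ consists of all but $m$ of the modules, then
$$j(m+1)+\sum_{i\in I}P_i\min(m+1,h_i)\ge k.\tag{2}$$
For $m=0$ this is an equality. Otherwise choose $\ell\ge1$ with $2^\ell\le m+1<2^{\ell+1}$. The modules of level at least $\ell$, if any, have $h_i\ge m+1$. Their $P_i$, together with $j$, sum to at least $k2^{1-\ell}$. Omitting at most $m$ of them loses at most $mk/2^{2\ell+8}\le k2^{-\ell}$. So the left side of (2) is at least $(m+1)k2^{-\ell}\ge k$.

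Take disjoint sets $R_0,R_1$ of sizes $jq+k-1$ and $(k-j)q$. Let $\mathcal R$ consist of all $k$-subsets of $R_0\cup R_1$ with at least $j$ vertices in $R_0$. After deleting any $k-1$ of these vertices, $kq$ remain, and at least $jq$ of them lie in $R_0$. They can be partitioned into $q$ edges. So $\mathcal R$ is resilient and $\nu(\mathcal R)=q$.

Identify the sets $S$ of all the modules with one $(k-1)$-subset of $R_0$, keeping everything else disjoint. By Lemma 2.1, $\mathcal R\cup\bigcup_i\mathcal G_i$ is resilient with matching number $s$.

Form $\mathcal F$ by adding all *product edges*. A product edge consists of $j$ vertices of $R_0$ and one vertex from each set $B_p$ of each module. It has size $j+\sum_i P_i=k$.

**The matching number remains $s$.** Suppose a matching has more than $s$ edges. Say it has $x$ product edges and $q'\le q$ edges of $\mathcal R$. Let $I$ be the set of modules in which it restricts to a maximum matching, and let $m$ be the number of other modules.

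The matching has at most $x+q'+(s-q)-m$ edges. Hence $x+q'\ge q+m+1$, and in particular $x\ge m+1$. In each module, the product edges occupy $x$ vertices of every $B_p$. By $(*)$ and (2), the number of covered vertices of $R_0$ is at least
$$j(x+q')+\sum_{i\in I}P_i\min(x,h_i)\ \ge\ jq+k\ >\ |R_0| .$$
This is a contradiction. So $\mathcal F$ is resilient and $\nu(\mathcal F)=s$.

**Counting edges.** At level $\ell$ we have $|B_p|\ge2^{-15}4^{-\ell}ks$, and there are at most $k2^{-\ell}$ such sets. Also $\binom{|R_0|}{j}\ge q^j\ge(s/2)^j$. Since $\sum_{\ell\ge1}\ell2^{-\ell}=2$,
$$|\mathcal F|\ge(s/2)^j\,(2^{-15}ks)^{k-j}\,4^{-2k}\ge k^{-j}(2^{-19}ks)^k\ge(2^{-20}ks)^k .$$
The last step uses $4k^{2/3}\log_2k\le k$, which holds for $k\ge2^{24}$.

### The remaining cases

The function $m(k,s)$ is nondecreasing in $s$, since we may add a disjoint complete $k$-graph on $2k-1$ vertices.

Let $k\ge2^{24}$ and $2^{15}\le s<k^2$. Take $512$ modules with $h=1$ and $n=\lfloor s/2^{11}\rfloor$, and with the $P_i$ as equal as possible subject to $\sum P_i=k-1$. Glue them along $S$. The union is resilient and has matching number at most $s$.

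Fix $v\in S$, and add all edges consisting of $v$ and one vertex from each $B_p$ of each module. A matching contains at most one added edge. If it contains one, it cannot be maximum in every module, since by $(*)$ the module edges would then cover all of $S$, including $v$. So the matching number is unchanged, and
$$m(k,s)\ge(2^{-15}ks)^{k-1}\ge(2^{-16}ks)^k,$$
because $ks\le k^3\le2^k$.

If $s<2^{15}$, then $m(k,s)\ge m(k,1)\ge k!\ge(2^{-17}ks)^k$ by [EL].

If $k<2^{24}$, then $m(k,s)\ge\binom{ks}{k}\ge s^k\ge(2^{-24}ks)^k$.

Finally, for $k\ge2^{24}$ we have $(2^{-20}ks)^k\ge(16s)^k>(e(s+1))^k\ge\binom{ks+k-1}{k}$. ∎

## 5. Tools for the upper bounds, and the proof of Theorem 4

From now on $k$ is fixed and asymptotic notation refers to $s\to\infty$. Unless stated otherwise, $\mathcal F$ is a resilient $k$-graph with $\nu(\mathcal F)=s$. Write $d(J)$ for the number of edges containing $J$, and $V(M)$ for the set covered by a matching $M$.

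The first lemma is the branching argument of [EL, L].

**Lemma 5.1.** *Let $K$ be a vertex set. Suppose that every set of at most $k-1$ vertices is avoided by a maximum matching $M$ with $|V(M)\setminus K|\le\rho$. Then for $|J|\le k$, at most $\rho^{k-|J|}$ edges $E\supseteq J$ have $(E\setminus J)\cap K=\emptyset$.*

*Proof.* Use downward induction on $|J|$. The case $|J|=k$ is trivial. For $|J|<k$, take such a matching $M$ avoiding $J$. Every edge being counted meets $V(M)$, so it contains $J\cup\{v\}$ for some $v\in V(M)\setminus K$. ∎

Taking $K=\emptyset$ gives
$$d(J)\le(ks)^{k-|J|}.\tag{3}$$

We use Kahn's fractional form of the Frankl–Rödl–Pippenger theorem.

**Theorem (Kahn [K]).** *For every $k$ and $\varepsilon>0$ there is $\xi>0$ with the following property. If $t$ is a fractional matching of a $k$-graph $\mathcal H$, and $\sum_{E\ni u,v}t(E)\le\xi$ for all distinct vertices $u,v$, then $\nu(\mathcal H)\ge(1-\varepsilon)\sum_Et(E)$.*

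Results of this type were applied to sunflower-free families in [KRT]. We need a version adapted to a given maximum matching. For $\phi:\mathcal F\to[0,1]$, put $d_\phi(v)=\sum_{E\ni v}\phi(E)$.

**Lemma 5.2.** *There is a positive function $\delta=\delta_k(s)\to0$ such that, for every maximum matching $M$ and every $\phi:\mathcal F\to[0,1]$,*
$$\sum_{E\in\mathcal F}\phi(E)\le\sum_{e\in M}\max_{v\in e}d_\phi(v)+\delta s^k .$$

*Proof.* Fix $0<\varepsilon<1/2$ and put $\Delta=(ks)^{k-1}$. For $e\in M$, let $D_e=\max_{v\in e}d_\phi(v)$ and $p_e=\max(\varepsilon,D_e/\Delta)$. By (3), $p_e\le 1$.

Form $M'\subseteq M$ by selecting each $e$ independently with probability $p_e$. Let $\mathcal F'$ consist of the edges that meet no member of $M\setminus M'$. Since $M$ is maximum, $\nu(\mathcal F')\le|M'|$.

Let $\pi(E)=\Pr(E\in\mathcal F')\ge\varepsilon^k$. For $E\in\mathcal F'$ put $t(E)=\phi(E)/(\pi(E)\Delta)$. The total weight of $t$ has mean $\sum\phi(E)/\Delta$, and is always at most $\varepsilon^{-k}ks$. By (3), the edges through any pair of vertices have total weight at most $\varepsilon^{-k}/(ks)$.

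Fix a vertex $v$, and condition on selecting the member of $M$ containing $v$, if there is one. Then $\sum_{E\ni v}t(E)$ has mean at most $1$. Changing the status of any other member changes this sum by at most $\varepsilon^{-k}/s$. By the bounded differences inequality, the sum exceeds $1+\varepsilon$ with probability at most $\exp(-2\varepsilon^{2k+2}s)$.

There are at most $k(ks)^k$ non-isolated vertices. So, outside an event of exponentially small probability, $t/(1+\varepsilon)$ is a fractional matching. For large $s$, Kahn's theorem then gives $|M'|\ge(1-2\varepsilon)\sum t(E)$. Taking expectations,
$$\varepsilon s+\frac1\Delta\sum_{e\in M}D_e\ \ge\ \mathbb E|M'|\ \ge\ \frac{1-2\varepsilon}{\Delta}\sum_E\phi(E)-o(1).$$
The error is uniform in $\mathcal F,M,\phi$. Since $\sum\phi(E)\le(ks)^k$ and $\varepsilon$ is arbitrary, the lemma follows. ∎

Let $M$ be a maximum matching avoiding $J$, where $1\le|J|\le k-2$. Call $u\in V(M)$ an *outlet* of $J$ if more than $k(ks)^{k-|J|-2}$ edges $E\supseteq J$ satisfy $E\cap V(M)=\{u\}$.

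**Lemma 5.3.** *If $J,J'$ are disjoint and both avoided by $M$, then no member of $M$ contains distinct vertices $u,u'$ such that $u$ is an outlet of $J$ and $u'$ is an outlet of $J'$.*

*Proof.* Suppose some member does. By (3), there is an edge $E\supseteq J$ that avoids $J'$ and has $E\cap V(M)=\{u\}$. By (3) again, there is an edge $E'\supseteq J'$ that avoids $E$ and has $E'\cap V(M)=\{u'\}$. Replacing that member by $E$ and $E'$ enlarges $M$, a contradiction. ∎

**Proof of Theorem 4.** Put $t=\lfloor(k-1)/2\rfloor$. For $1\le j\le t$, call a $j$-set *good* if it has at most $ks/2$ outlets in some maximum matching that avoids it.

Any two disjoint $j$-sets are avoided by a common maximum matching. By Lemma 5.3, each member of this matching contributes at most $k$ to the sum of their numbers of outlets. So one of the two sets is good.

Thus, for each $j$, the $j$-sets that are not good pairwise intersect. Hence some set $Z$ of at most $k^2$ vertices meets all of them, for all $j\le t$. Let $\mathcal F_0$ consist of the edges avoiding $Z$. By (3), $|\mathcal F\setminus\mathcal F_0|=O(s^{k-1})$.

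Let $\Delta_j$ be the maximum degree of a $j$-set in $\mathcal F_0$. Take a good $j$-set $J$ and a matching $M$ witnessing this. At most $\frac{ks}2\Delta_{j+1}+O(s^{k-j-1})$ edges of $\mathcal F_0$ through $J$ meet $V(M)$ exactly once. The others meet it at least twice. Therefore
$$2\Delta_j\le ks\,\Delta_{j+1}+\tfrac{ks}2\Delta_{j+1}+O(s^{k-j-1})\qquad(1\le j\le t).$$
Together with (3), this gives $\Delta_1\le((3/4)^t+o(1))(ks)^{k-1}$. Lemma 5.2, applied to the indicator of $\mathcal F_0$, yields
$$|\mathcal F|\le\Big(\frac{(3/4)^t}{k}+o(1)\Big)(ks)^k .$$
Since $(3/4)^t/k<(3/4)^{k/2}$, the theorem follows. ∎

## 6. Nearly complete families, and the proof of Theorem 3

**Proposition 6.1.** *Consider a sequence of resilient $k$-graphs $\mathcal F$ with $\nu(\mathcal F)=s\to\infty$. Suppose each has a set $R$ of $(k+o(1))s$ vertices spanning $(1-o(1))\binom{|R|}k$ edges. Then for large $s$ we have $|\mathcal F|\le\binom{ks+k-1}{k}$, with equality only for the complete $k$-graph on $ks+k-1$ vertices.*

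*Proof.* For every maximum matching $M$, the set $R\setminus V(M)$ spans no edge, so it has size $o(s)$. Hence $|R\,\triangle\,V(M)|=o(s)$, and all but $o(s^k)$ of the $k$-subsets of $V(M)$ are edges. These estimates are uniform in $M$.

Put $\eta=1/(4k)$. Call a vertex set $X$ *rich* if at least $\eta s^{k-1}$ of the $(k-1)$-subsets of $R$ form an edge with some vertex of $X$.

**Claim.** *No maximum matching avoids $k$ pairwise disjoint rich sets.*

Suppose $M$ avoids disjoint rich sets $X_1,\dots,X_k$. Choose $k(k-1)$ members of $M$ independently and uniformly, order each at random, and write them as the rows of an array. Each column consists of independent uniform vertices of $V(M)$. Split the first column into $k$ groups of size $k-1$, and every other column into $k-1$ groups of size $k$.

With probability bounded away from zero, for every $i$ the $i$-th group of the first column forms an edge with a vertex of $X_i$. With probability $1-o(1)$, the rows are distinct members of $M$ and all the other groups are edges. So both events can occur together. We can then replace $k(k-1)$ members of $M$ by $k+(k-1)^2=k(k-1)+1$ disjoint edges. This contradiction proves the Claim.

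Let $K$ be the set of vertices $v$ for which $\{v\}$ is rich. It contains all but $o(s)$ vertices of $R$. By the Claim, every maximum matching misses at most $k-1$ vertices of $K$. Put
$$\rho=ks+k-1-|K|.$$
Then $0\le\rho=o(s)$ and $|K\setminus R|=o(s)$. Every maximum matching has at most $\rho$ vertices outside $K$, so Lemma 5.1 applies. If $\rho=0$, it gives $\mathcal F\subseteq\binom Kk$, and we are done.

Suppose $\rho\ge1$. By Lemma 5.1, only $O(\rho^2s^{k-2})=o(\rho s^{k-1})$ edges have two or more vertices outside $K$. By the same lemma, each $(k-1)$-set $Q\subseteq K$ lies in at most $\rho$ edges $Q\cup\{v\}$ with $v\notin K$. The sets $Q\not\subseteq R$ thus account for $o(\rho s^{k-1})$ edges.

It remains to count the edges $Q\cup\{v\}$ with $Q\subseteq K\cap R$ and $v\notin K$. Each $v\notin K$ lies in fewer than $\eta s^{k-1}$ of them. Fix a maximum matching $M$. The vertices of $V(M)\setminus K$ account for at most $\rho\eta s^{k-1}$ of these edges.

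Suppose the vertices outside $K\cup V(M)$ accounted for at least $2k\rho\eta s^{k-1}$ of them. We could then greedily form $k$ disjoint sets of such vertices, each accounting for between $\rho\eta s^{k-1}$ and $2\rho\eta s^{k-1}$ edges. Each $Q$ occurs at most $\rho$ times, so all $k$ sets would be rich. This contradicts the Claim.

For large $s$ we have $\binom{|K|}{k-1}\ge s^{k-1}$. Since $(2k+1)\eta<1$,
$$|\mathcal F|\le\binom{|K|}k+\big((2k+1)\eta+o(1)\big)\rho s^{k-1}<\binom{|K|}k+\rho\binom{|K|}{k-1}\le\binom{ks+k-1}k .\qquad∎$$

**Proof of Theorem 3.** Suppose there is a sequence of counterexamples $\mathcal F$ with $s\to\infty$. In each, fix a maximum matching $M$ and put $R=V(M)$.

Let $|T|\le k-1$. Extend the members of $M$ that avoid $T$ to a matching $M'$ that is maximal among matchings avoiding $T$. Then $T\cup V(M')$ meets every edge. So $k-1+k|M'|\ge\tau(\mathcal F)=ks$, which forces $|M'|=s$.

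Thus $\mathcal F$ is resilient. Moreover, at most $k-1$ members of $M$ were discarded, so $|V(M')\setminus R|\le k(k-1)$. Lemma 5.1, with $K=R$ and $\rho=k(k-1)$, shows that only $O(s^{k-1})$ edges are not contained in $R$.

Since $|\mathcal F|\ge\binom{ks+k-1}k$, Proposition 6.1 applies and gives a contradiction. ∎

## 7. Proof of Theorem 2

Suppose there is a sequence of counterexamples with $k=3$ and $s\to\infty$. In particular, $|\mathcal F|\ge\binom{3s+2}3$. We will find a set $R$ as in Proposition 6.1.

### Step 1. Every maximum matching covers almost all vertices of high degree

Take $\delta$ from Lemma 5.2, and let
$$H=\{v:d(v)\ge(3+\sqrt\delta)s^2\}.$$
Let $M$ be any maximum matching, and put $X=H\setminus V(M)$. Every edge meets $V(M)$, so $\phi(E)=|E\cap X|/2$ lies in $[0,1]$. By (3), $d_\phi(v)\le3s|X|/2$ for $v\in V(M)$. Lemma 5.2 gives
$$\tfrac12|X|(3+\sqrt\delta)s^2\le\tfrac32|X|s^2+\delta s^3,$$
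so $|X|\le2\sqrt\delta\,s=o(s)$.

Choose a maximum matching $M_0$ with the fewest members meeting $H$. After passing to a subsequence, we may assume that this number is $(\lambda+o(1))s$, that $|H|/s\to\alpha$, and that $|\mathcal F|/s^3\to f$. Then
$$0\le\alpha\le3,\qquad 0\le\lambda\le\min(1,\alpha),\qquad f\ge9/2 .$$

Put $\gamma=3-\alpha$. There is $\rho=(\gamma+o(1))s$ such that every maximum matching has at most $\rho$ vertices outside $H$. So Lemma 5.1 applies with $K=H$.

### Step 2. Degree bounds

Say that an edge has *type* $i$ if it has exactly $i$ vertices in $H$. Direct counting and Lemma 5.1 give the following upper bounds, up to errors $o(s^3)$ and $o(s^2)$ respectively.

| | number of edges | edges through a given $x\in H$ |
|---|---|---|
| type 3 | $\alpha^3s^3/6$ | $\alpha^2s^2/2$ |
| type 2 | $\alpha^2\gamma s^3/2$ | $\alpha\gamma s^2$ |

Put $\omega=\min\big(\gamma,\frac{3-\lambda}2\big)$. We show that every $x\in H$, with at most one exception, lies in at most
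$$\Big(\frac{\gamma^2+\omega^2}2+o(1)\Big)s^2\tag{4}$$
edges of type 1.

Take distinct $x,x'\in H$ and a maximum matching $M$ avoiding both. Let $W=V(M)\setminus H$, and let $O,O'$ be the sets of outlets of $\{x\},\{x'\}$ that lie in $W$. By Lemma 5.3, a member $e$ of $M$ contributes at most $\max(2,|e\cap W|)$ to $|O|+|O'|$. This contribution is at most $2$ if $e$ meets $H$.

Hence $|O|+|O'|\le(3-\lambda+o(1))s$. Also $|W|\le\rho$. By symmetry we may assume $|O|\le(\omega+o(1))s$.

Every type-1 edge through $x$ meets $W$. By Lemma 5.1, at most $|O|\rho$ of these edges meet $O$. At most $(\rho-|O|)^2/2$ have both other vertices in $W\setminus O$. The rest meet $V(M)$ in a single vertex that is not an outlet, so there are $O(s)$ of them. The total is at most $(\rho^2+|O|^2)/2+O(s)$. So (4) holds for at least one of any two vertices of $H$, as required.

### Step 3. Optimisation

For constants $a,b\in[0,1]$, give weight $a$ to edges of type 3, weight $b$ to edges of type 2, and weight $1$ to all other edges. Vertices outside $H$ have weighted degree at most $(3+o(1))s^2$. All but one vertex of $H$ have weighted degree at most $(D+o(1))s^2$, where
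$$D=\frac{a\alpha^2}2+b\alpha\gamma+\frac{\gamma^2+\omega^2}2 .$$
The exceptional vertex has degree $O(s^2)$.

Apply Lemma 5.2 to $M_0$, and add back the weight removed from edges of types 2 and 3. Writing $z_+=\max(z,0)$, we obtain
$$f\le3+(1-a)\frac{\alpha^3}6+(1-b)\frac{\alpha^2\gamma}2+\lambda(D-3)_+ .\tag{5}$$

**Suppose $\alpha<2$.** Take $a=0$, and put $D_0=b\alpha\gamma+(\gamma^2+1)/2$. Since
$$\frac{\lambda(\omega^2-1)}2\le\frac{\lambda(1-\lambda)(5-\lambda)}8\le\frac5{32},$$
inequality (5) gives
$$f-\frac5{32}\le3+\frac{\alpha^3}6+(1-b)\frac{\alpha^2\gamma}2+\lambda(D_0-3)_+ .\tag{6}$$

If $1\le\alpha<2$, then $D_0\le5/2$ at $b=0$, and $D_0=5-\alpha^2/2>3$ at $b=1$. Choose $b$ so that $D_0=3$. Then $(1-b)\alpha\gamma=2-\alpha^2/2$, and the right side of (6) equals
$$3+\alpha-\frac{\alpha^3}{12}\le\frac{13}3 .$$

If $\alpha<1$, take $b=0$. Using $\lambda\le\alpha$ and $(D_0-3)_+\le(\gamma^2-4)/2$, the right side of (6) is at most
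$$3+\frac{5\alpha}2-\frac{3\alpha^2}2+\frac{\alpha^3}6\le\frac{25}6 .$$
The last inequality holds because the polynomial has derivative $(1-\alpha)(5-\alpha)/2\ge0$ on $[0,1]$.

In both cases $f\le\frac{13}3+\frac5{32}=\frac{431}{96}<\frac92$, a contradiction.

**Hence $\alpha\ge2$**, that is, $\gamma\le1$. Take $b=1$ and $a=6(\alpha-2)/\alpha^2\in[0,1]$. As $\omega\le\gamma$, we have $D\le3(\alpha-2)+\alpha\gamma+\gamma^2=3$. Now (5) gives
$$f\le3+\frac{\alpha^3}6-\alpha(\alpha-2)=\frac92-\frac{\gamma(1-\gamma)}2-\frac{\gamma^3}6 .$$
Since $f\ge9/2$, this forces $\gamma=0$.

Thus $|H|=(3+o(1))s$ and $\rho=o(s)$. By Lemma 5.1, only $o(s^3)$ edges are not contained in $H$. Proposition 6.1 applies with $R=H$ and gives a contradiction. ∎

## 8. What remains open

We have not optimised the constants in Theorem 1, and the thresholds on $s$ in Theorems 2–4 are not explicit. Conjecture B is now open for only finitely many $s$, and Conjecture A only for $4\le k<2^{24}$. It would be interesting to find the least $k$ for which Conjecture A fails.
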